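\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FB}{\square}
\newcommand{\FD}{\lozenge}
\newcommand{\PB}{\blacksquare}
\newcommand{\PD}{\blacklozenge}
\newcommand{\Kt}{\mathit{Kt}}
\newcommand{\SKt}{\mathbf{SKt}}
\newcommand{\DKt}{\mathbf{DKt}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\at}[2]{[#1\,{:}\,#2]}
\newcommand{\mk}[2]{#1\,{:}\,#2}

\title{On the Existence of Local Propagation Rules in\\
Nested Sequent Calculi for Tense Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

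\begin{document}
\maketitle

\begin{abstract}
Gor\'e, Postniece and Tiu showed that the shallow nested sequent calculus for
a tense logic with path axioms is equivalent to a deep calculus in which
propagation rules replace all structural rules. Their rules act along paths
of unbounded length, and they asked for local ones. We determine when local
rules exist, allowing finitely many auxiliary marks. For a finite set of
Scott--Lemmon axioms, not all trivial, there is a local deep calculus
equivalent to the shallow one if and only if the frames for the axioms are
closed under subframes and do not include the integers with the successor
relation. This follows from a dichotomy for all finite sets of Horn clauses
whose bodies are trees directed away from a root. For a single axiom we give
arithmetical criteria, which also cover rules without marks and completeness
for formulae alone. In particular, the path axiom $\PD\PD\FD\FD\FD A\to\FD A$
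has no local calculus even in this weaker sense.
\end{abstract}

\section{Introduction}

A nested sequent for tense logic is a finite tree with formulae at its nodes,
each edge pointing to the future or to the past. Since Kashima~\cite{Kas},
such trees have been used in two ways. A \emph{shallow} calculus works at the
root and moves other nodes there by display postulates. It accommodates new
axioms easily, as structural rules~\cite{Kra}. A \emph{deep} calculus works at
any node. It can sometimes dispense with structural rules in favour of
\emph{propagation rules}, which carry a formula from one node to another and
leave the tree unchanged.

Gor\'e, Postniece and Tiu~\cite{GPT} proved that, for every set of path
axioms, the shallow calculus derives the same sequents as a deep calculus with
\emph{global} propagation rules. They also proposed \emph{local} rules for
three particular sets of Scott--Lemmon axioms
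\[
G(h,i,j,k):\qquad \FD^h\FB^iA\to\FB^j\FD^kA .
\]
They left open how far the correspondence extends among these axioms, and
whether local rules can replace the global ones. The most general answer that
we know is due to Tiu, Ianovski and Gor\'e~\cite{TIG}. When the grammar
associated with a set of path axioms generates regular languages, they obtain
local rules by marking formulae with the states of an automaton. This
hypothesis fails for $\FD^h\FB A\to\FB^jA$ whenever $h\ge1$ and $j\ge2$
(Remark~\ref{rem:words}), and it does not cover the axioms
$\FD^hA\to\FB^jA$.

\paragraph{\em From words to trees.}
A deep calculus need not recognise every word of the grammar. It only has to
recognise the pairs of nodes of a tree that the axioms force to be related.
This tree language can be regular when the word language is not, and we show
that its regularity is necessary and sufficient for locality. Most of the
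work lies in deciding regularity. The main observation is that, outside two
simple cases, an axiom that fails on the integers makes long walks close up
into cycles. The points on cycles then have a rigid structure, and the
remaining points fall into boundedly many layers.

\paragraph{\em Summary of results.}
\begin{itemize}
\item A Kripke complete tense logic has a propagation calculus exactly when it
is given by Horn clauses with trees as bodies (Theorem~\ref{thm:horn}). It has
a local one, equivalent to its shallow calculus, exactly when the closure of
trees under these clauses is regular (Theorem~\ref{thm:regular}).
\item For a finite non-empty set of non-trivial clauses whose bodies are
directed away from a root, this happens exactly when some clause fails on
$\Z$, the integers with the successor relation (Theorem~\ref{thm:main}). Each
rule then needs to inspect at most one edge.
\item This gives a necessary and sufficient condition for every finite set of
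Scott--Lemmon axioms (Theorem~\ref{thm:sets}). For single axioms we obtain the
four classifications in Figure~\ref{fig:table} (Theorem~\ref{thm:single}).
\item The logics on both sides of the dichotomy have the finite model property
and are decidable (Theorem~\ref{thm:fmp}).
\end{itemize}
The classification also corrects a statement in~\cite[Section~5.4]{GPT}. The
deep calculus given there for $\FD A\to\FB A$ is complete for formulae but not
for sequents, and no finite set of propagation rules repairs this
(Remark~\ref{rem:cd}).

\begin{figure}[t]
\centering
\begin{tabular}{l|l}
Kind of propagation calculus & Exists if and only if\\ \hline
arbitrary, for formulae or for sequents & $i+k\le1$\\
local, for formulae & $i+k\le1$, and $h+i\ne j+k$ or $h+i\le2$\\
local, for sequents & $i+k\le1$ and $h+i\ne j+k$\\
local without marks, for sequents & up to duality, the axiom is one of\\
 & \quad $\FB A\to\FB^jA$, \ $\FD\FB A\to A$, \ $A\to\FB A$
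\end{tabular}
\caption{Deep calculi for a non-trivial axiom $G(h,i,j,k)$}
\label{fig:table}
\end{figure}

\paragraph{\em Outline of the paper.}
Section~\ref{sec:logic} fixes the logics and their shallow calculi.
Sections~\ref{sec:deep} and~\ref{sec:local} treat arbitrary and local
propagation calculi. Section~\ref{sec:modal} proves the dichotomy, and
Section~\ref{sec:sl} applies it to Scott--Lemmon axioms.
Section~\ref{sec:search} derives decision procedures, and
Section~\ref{sec:related} discusses related work and the remaining questions.

\section{Tense logics and their shallow calculi}
\label{sec:logic}

Formulae are built from literals $p,\neg p$ by $\land$, $\lor$, the modalities
$\FB,\FD$ and their past counterparts $\PB,\PD$. We write $\overline A$ for
the negation normal form of $\neg A$. A \emph{frame} is a directed graph
$(W,R)$, with loops allowed. White modalities refer to $R$ and black ones to
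$R^{-1}$. A \emph{logic} is always the set of formulae valid on some class of
frames.

Relations are composed from left to right. Thus $u\,R^{-h}R^j\,v$ says that
$xR^hu$ and $xR^jv$ for some $x$, and the frames for $G(h,i,j,k)$ are those
with $R^{-h}R^j\subseteq R^iR^{-k}$. A \emph{walk} follows the direction of
the edges. The \emph{depth} of a point is the supremum of the lengths of the
walks ending there, and its \emph{height} is the same for walks starting
there. Subframes are induced subgraphs.

A \emph{tree} is an orientation of a finite undirected tree; a \emph{path} in
it may use edges in either direction. A tree has a homomorphism to the frame
$\Z$ with edges $n\to n+1$, unique up to a shift, whose values we call
\emph{levels}. The tree $V(h,j)$ consists of two walks, of lengths $h$ and
$j$, that share only their first node.

We regard a nested sequent as a tree labelled with formulae. A $\circ$-child
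$v$ of $u$ gives an edge $u\to v$, and a $\bullet$-child gives an edge
$v\to u$. A sequent is \emph{valid} on a frame if no valuation and
homomorphism from its tree make each of its formulae false at the image of its
node. The choice of root does not affect validity or deep derivability. We
write $T\at uA\at vB$ for a sequent with tree $T$ and only the two formulae
shown.

\begin{definition}
A \emph{clause} is either an \emph{edge clause} $B\Rightarrow yRz$ or an
\emph{equality clause} $B\Rightarrow y=z$, where the \emph{body} $B$ is a tree
containing the nodes $y,z$. A frame satisfies it if $f(y)Rf(z)$, respectively
$f(y)=f(z)$, for every homomorphism $f$ from $B$. For a set $\HH$ of clauses,
the \emph{Horn logic} $\Kt+\HH$ is the logic of the frames satisfying $\HH$.
\end{definition}

The path axioms of~\cite{GPT} are the edge clauses whose body is a path from
$y$ to $z$. A frame satisfies $B\Rightarrow yRz$ iff it validates
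$B\at y{\FD p}\at z{\neg p}$, iff it validates $B\at z{\PD p}\at y{\neg p}$.
It satisfies $B\Rightarrow y=z$ iff it validates $B\at yp\at z{\neg p}$. (Make
$p$ true at a single point.) Hence the frames of $\Kt+\HH$ are exactly the
$\HH$-frames.

The shallow calculus for a set of Scott--Lemmon axioms or clauses extends the
system $\SKt$ of~\cite{GPT} by one structural rule for each member. For
$G(h,i,j,k)$ the rule infers $\Gamma,\bullet^h\{\circ^j\{\Delta\}\}$ from
$\Gamma,\circ^i\{\bullet^k\{\Delta\}\}$. For a clause it infers $B$, with
$\Gamma$ attached at $y$ and $\Delta$ at $z$, from $\Gamma,\circ\{\Delta\}$ in
the edge case and from $\Gamma,\Delta$ in the equality case.

These rules are sound and derive the corresponding axioms, which are
equivalent to Sahlqvist formulae. So the calculus with cut is complete for its
frames~\cite{BRV}. Cut can be eliminated from every extension of $\SKt$ by
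substitution-closed linear structural rules~\cite[Section~3.2]{GPT}, and the
rules above are of this kind. Thus \emph{the cut-free shallow calculus derives
exactly the valid sequents}. This is all that we use about it.

Fix $\HH$ and a graph $G$. Let $R$ and $\equiv$ be the least relations on $G$
such that $R$ contains the edges, $\equiv$ is an equivalence relation under
which $R$ is invariant, and the clauses hold with $\equiv$ in place of
equality. We call their members \emph{forced} edges and equalities. The
quotient $\cl(G)$ is an $\HH$-frame. A fact is forced iff it holds under every
homomorphism from $G$ to an $\HH$-frame. In particular, homomorphisms preserve
forced facts.

\begin{lemma}\label{lm:witness}
Every fact forced in $G$ is the image, under a homomorphism $T\to G$, of a
fact forced in a tree $T$.
\end{lemma}
\begin{proof}
By induction on the generation of $R$ and $\equiv$. Edges, reflexivity and
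symmetry are immediate. For transitivity and invariance, glue the two
witnessing trees at the node that the two facts share. For a clause, replace
each edge of its body by a tree witnessing the corresponding fact. The result
is a tree, even if some witness has its two distinguished nodes equal. It maps
to $G$ and forces the head of the clause.
\end{proof}

\section{Deep calculi with propagation rules}
\label{sec:deep}

The deep calculus $\DKt$ of~\cite{GPT} has the axiom $\Sigma[p,\neg p]$ and
the rules
\[
\frac{\Sigma[A\land B,A]\quad\Sigma[A\land B,B]}{\Sigma[A\land B]}\qquad
\frac{\Sigma[A\lor B,A,B]}{\Sigma[A\lor B]}\qquad
\frac{\Sigma[\FB A,\circ\{A\}]}{\Sigma[\FB A]}\qquad
\frac{\Sigma[\PB A,\bullet\{A\}]}{\Sigma[\PB A]}
\]
together with diamond rules. We read all rules from conclusion to premise. For
an edge $u\to v$, the diamond rules add $A$ at $v$ if $\FD A$ is at $u$, and
add $A$ at $u$ if $\PD A$ is at $v$.

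We allow two countable sets of auxiliary marks, \emph{tags} $c$ and
\emph{states} $q$. An \emph{item} is a formula, a tag, or a marked formula
$\mk qA$. Inside derivations, nodes carry items. A sequent that contains only
formulae is \emph{ordinary}.

\begin{definition}\label{def:rule}
A \emph{propagation rule} has a tree as its \emph{pattern}, a finite set of
required tags at each node of the pattern, and a target node $v$. It is of one
of two kinds.
\begin{enumerate}
\item It adds a specified tag at $v$.
\item It has a source node $u$ and a scheme $F$, which is $X$ or
$\heartsuit X$ for one of the four modalities $\heartsuit$. It requires a
specified item $F$ or $\mk qF$ at $u$, and adds a specified item
$\mk{q'}F$, $F$ or $X$ at $v$.
\end{enumerate}
The rule applies through any homomorphism from the pattern to the tree of a
sequent, with any formula for $X$. A \emph{propagation calculus} is $\DKt$
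with a set of propagation rules added. It is \emph{local} if that set is
finite, and \emph{plain} if it uses no tags or states.
\end{definition}

These calculi have no structural rules, and every formula in a derivation,
marked or not, is a subformula of the end-sequent. The diamond rules and all
the propagation rules of~\cite{GPT} are plain. The automaton rules
of~\cite{TIG} are, up to notation, local rules with states and without tags.

A calculus is \emph{sound} for a logic $L$ if every ordinary sequent that it
derives is valid on the frames of $L$. A sound calculus is a calculus
\emph{for the sequents} of $L$ if it derives all those sequents, and \emph{for
the formulae} of $L$ if it derives all members of $L$. The first notion is
equivalence with the shallow calculus, in the sense of~\cite{GPT}.

A graph whose nodes carry sets of items is \emph{saturated} for a calculus
$\D$ if:
\begin{itemize}
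\item no node has both $p$ and $\neg p$;
\item a node with $A\lor B$ has $A$ and $B$, and a node with $A\land B$ has
$A$ or $B$;
\item a node with $\FB A$ has a successor with $A$, and a node with $\PB A$
has a predecessor with $A$;
\item the labelling is closed under the diamond rules and the propagation
rules of $\D$.
\end{itemize}

\begin{lemma}\label{lm:sat}
A sequent is underivable in $\D$ iff it has an item-preserving homomorphism to
a saturated graph.
\end{lemma}
\begin{proof}
No axiom has such a homomorphism. If the conclusion of a rule has one, so does
some premise. Hence no derivable sequent has one. Conversely, a rule with an
underivable conclusion has an underivable premise, which extends the
conclusion. Choose such premises repeatedly, scheduling every rule application
that becomes available. The union of this branch is saturated.
\end{proof}

We call that union a \emph{search tree}; it may be infinite. Every box formula
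in it has a witness created from it by a box rule.

\begin{definition}
Let $F$ be $X$ or $\heartsuit X$, and let $F'$ be $F$ or $X$. A calculus
\emph{transfers} $F$ at $u$ to $F'$ at $v$ in a tree $T$ if, starting from
$T\at u{F(p)}$, its diamond and propagation rules can add $F'(p)$ at $v$ after
adding only tags and marked formulae.
\end{definition}

To each transfer we associate a clause, in which $w$ is a new node:
\[
\begin{array}{c|c|c|c}
F,\ F' & \text{clause} & F,\ F' & \text{clause}\\ \hline
X,\ X & T\Rightarrow u=v & & \\
\FD X,\ X & T\Rightarrow uRv & \PD X,\ X & T\Rightarrow vRu\\
\FD X,\ \FD X & T+(v\to w)\Rightarrow uRw &
\PD X,\ \PD X & T+(w\to v)\Rightarrow wRu\\
\FB X,\ X & T+(u\to w)\Rightarrow w=v &
\PB X,\ X & T+(w\to u)\Rightarrow w=v\\
\FB X,\ \FB X & T+(u\to w)\Rightarrow vRw &
\PB X,\ \PB X & T+(w\to u)\Rightarrow wRv
\end{array}
\]

\begin{lemma}\label{lm:transfer}
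\begin{enumerate}
\item In a derivation of an ordinary sequent, whenever a diamond or
propagation rule adds a formula, the addition is an instance of a transfer in
the current tree.
\item A frame satisfies the clause of a transfer iff it validates
$T\at u{F(p)}\at v{\overline{F'(p)}}$.
\item If $\D$ is sound for $L$, the clauses of its transfers hold in all
frames of $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Follow the required item back, through its marked versions, to an unmarked
formula. Trees only grow along a branch, and the tags that can be added depend
only on the tree. So these steps can be repeated in the current tree. They
inspect at most the main modality of the formula.

(2) Replace the box formula in this sequent, if there is one, by a new node
$w$. Up to exchanging $p$ and $\neg p$, the result is a sequent that expresses
the clause, as in Section~\ref{sec:logic}.

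(3) The sequent in (2) is derivable in $\D$, since $\DKt$ derives every
sequent with a formula and its negation at one node.
\end{proof}

\begin{theorem}\label{thm:horn}
For a logic $L$ the following are equivalent:
\begin{enumerate}
\item $L$ is a Horn logic;
\item there is a plain propagation calculus for the sequents of $L$;
\item there is a propagation calculus for the formulae of $L$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $L=\Kt+\HH$. Define the plain calculus $\DKt\HH$ by taking every tree $T$
as a pattern, with the following rules. If $uRv$ is forced in $T$, then
$\FD X$ at $u$ adds $X$ at $v$, and $\PD X$ at $v$ adds $X$ at $u$. If
$u\equiv v$ is forced, then $X$ at $u$ adds $X$ at $v$. These rules are sound.

Let $G$ be saturated for $\DKt\HH$. By Lemma~\ref{lm:witness}, nodes identified
in $\cl(G)$ have the same formulae, and the labelling is closed under the
diamond rules along all edges of $\cl(G)$. Make $p$ false exactly where it
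occurs. By induction on formulae, every formula is false in $\cl(G)$ wherever
it occurs. With Lemma~\ref{lm:sat}, this proves that (1) implies (2).

Clearly (2) implies (3). Assume (3), and let $\HH$ consist of all clauses that
hold in every frame of $L$. Erase the tags and marked formulae from a
derivation of a member of $L$. By Lemma~\ref{lm:transfer}, every remaining
step preserves validity on $\HH$-frames. So $L\subseteq\Kt+\HH\subseteq L$.
\end{proof}

\section{Local propagation rules and regular closures}
\label{sec:local}

Call $\HH$ \emph{regular} if there are two formulae of monadic second-order
logic (MSO) that define the forced edges and the forced equalities in every
tree.

We use two standard facts. First, MSO can express transitive closures and,
more generally, least fixed points of finitely many unary predicates. Second,
we use the composition theorem (see~\cite{Mak}), in the following form.
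Consider trees with an \emph{anchor} node and at most two further distinguished
nodes. For each $n$ they have only finitely many MSO theories of quantifier
rank $n$. If two trees are merged at their anchors, or a new anchor is joined
to the old one by an edge of given direction, the theory of the result is
determined by the theories of the parts.

\begin{theorem}\label{thm:regular}
There is a local calculus for the sequents of $\Kt+\HH$ iff $\HH$ is regular.
In that case there is one whose patterns have at most one edge.
\end{theorem}
\begin{proof}
Let $\D$ be such a calculus. The edge $uRv$ is forced in $T$ iff $\D$ derives
$T\at u{\FD p}\at v{\neg p}$. A derivation of this sequent neither branches
nor changes the tree, and its items come from a fixed finite set. So it exists
iff the least labelling that extends the sequent and is closed under the rules
has $p$ and $\neg p$ at one node. This is an MSO condition. For equalities use
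$T\at up\at v{\neg p}$.

Conversely, let $n$ bound the ranks of the two defining formulae. As tags take
the rank-$n$ theories of anchored trees $(T,r)$. As states take those of
anchored trees $(T,r,s)$ with a source node $s$. Let $c_0$ and $q_0$ be the
theories of the one-node tree. Write $c\cdot c'$ and $q\cdot c$ for merging.
Superscripts $+$ and $-$ denote the addition of a new anchor as a successor
and as a predecessor of the old one. The rules of $\D$ are as follows.
\begin{description}
\item[Start.] Add $c_0$ at any node. At a node with $X$, add $\mk{q_0}X$.
\item[Merge.] At a node with $c$ and $c'$, add $c\cdot c'$. At a node with
$\mk qX$ and $c$, add $\mk{q\cdot c}X$.
\item[Step.] For an edge $u\to v$, if $c$ or $\mk qX$ is at $u$, add $c^+$ or
$\mk{q^+}X$, respectively, at $v$. If it is at $v$, add $c^-$ or $\mk{q^-}X$
at $u$.
\item[Exit.] Add $X$ at a node with $\mk qX$ if $q$ says that $s\equiv r$ is
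forced; at a node with $\mk q{\FD X}$ if $q$ says that $sRr$ is forced; and at
a node with $\mk q{\PD X}$ if $q$ says that $rRs$ is forced.
\end{description}

Every anchored tree is built from one-node trees by merging and adding
anchors. Let $f$ map a tree $T$ to a graph saturated for $\D$. By induction on
this construction, $f(r)$ carries the theory of $(T,r)$, and if $f(s)$ carries
$A$ then $f(r)$ carries $\mk qA$, where $q$ is the theory of $(T,r,s)$. By the
exit rules, the graph is saturated for $\DKt\HH$. Hence $\D$ derives all valid
sequents.

For soundness, take a model on an $\HH$-frame. Label each point $w$ with the
formulae false there, and with the theories of all $(T,r)$ that map to the
frame with $r\mapsto w$. Add $\mk qA$ if some $(T,r,s)$ with theory $q$ maps
to the frame with $r\mapsto w$ and with $A$ false at the image of $s$. This
labelling is saturated for $\D$. By Lemma~\ref{lm:sat}, no sequent refuted in
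the model is derivable.
\end{proof}

Our negative results about marked rules rest on a pumping argument.

\begin{lemma}\label{lm:pump}
Let $\psi(u,v)$ be an MSO formula such that all pairs satisfying it, in all
trees, have the same difference of levels. Then there is $M$ such that the
path between any such pair meets at most $M$ levels.
\end{lemma}
\begin{proof}
Let $M$ be the number of theories, of the rank of $\psi$, of anchored trees
with a source. For a node $a$ on the path from $u$ to $v$, let $T_a$ be the
component of $a$ after deleting the next edge of the path, if any. Give it the
anchor $a$ and the source $u$. If the path meets more than $M$ levels, then
$T_a$ and $T_b$ have the same theory for some $a,b$ at different levels.
Replacing $T_b$ by a copy of $T_a$ preserves $\psi(u,v)$ and changes the
difference of levels, a contradiction.
\end{proof}

\section{A dichotomy for modal clauses}
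\label{sec:modal}

A clause is \emph{modal} if its body has a root from which every node is
reached by a walk. Such a clause is expressed by a sequent without black
connectives. Let $x$ be the last node common to the walks from the root to $y$
and to $z$. The walks from $x$ to $y$ and from $x$ to $z$ are the \emph{arms}
of the clause, and the pair $(h,j)$ of their lengths is its \emph{type}.

Edge clauses of type $(0,1)$ and equality clauses of type $(0,0)$ hold in all
frames; we call them \emph{trivial}. A clause is \emph{balanced} if it holds
in $\Z$. This means $j=h+1$ for an edge clause and $j=h$ for an equality
clause.

\begin{theorem}\label{thm:main}
Let $\HH$ be a finite non-empty set of non-trivial modal clauses. There is a
local calculus for the sequents of $\Kt+\HH$ if and only if some clause of
$\HH$ is unbalanced.
\end{theorem}

By Theorem~\ref{thm:regular}, we have to decide when $\HH$ is regular. This
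takes the rest of the section.

\subsection{Tests, inclusions and the balanced case}

Deleting the edges of the arms from a body leaves one tree at each node of the
arms. We call it the \emph{test} of that node. A point \emph{passes} the test
if this tree maps to the frame with the node going to the point. A match of
the body therefore amounts to two walks with a common start, whose points pass
the corresponding tests.

Let $m$ bound the number of nodes in the bodies. A point is \emph{interior} if
its depth and height are at least $m$. Interior points pass every test, since
levels map the test into a walk through the point. So the subframe of interior
points of an $\HH$-frame satisfies $R^{-h}R^j\subseteq R$ for each edge clause
of type $(h,j)$, and $R^{-h}R^j\subseteq\Id$ for each equality clause of that
type.

Write $I(a,b)$ for the inclusion $R^{-a}R^b\subseteq R$. An equality clause of
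type $(h,j)$ gives $I(h,j+1)$ and $I(j,h+1)$. Substituting an inclusion, or
its converse, into the middle of another shows that
\begin{equation}\label{eq:subst}
I(h,j)\text{ and }I(a,b)\quad\text{imply}\quad
\begin{cases}
I(a+h,\,b+j-1)&\text{if }b\ge1,\\
I(a+j-1,\,b+h)&\text{if }a\ge1.
\end{cases}
\end{equation}

Suppose that all clauses are balanced. The interior points satisfy $I(h,h+1)$
for some $h\ge1$, and hence $I(th,th+1)$ for all $t\ge1$. Extend $V(th,th+1)$
by walks of length $m$ before its first node and after its two ends. In this
tree an edge is forced between the two original ends, and the path between
them meets more than $th$ levels. Every forced edge raises the level by one,
because $\Z$ is an $\HH$-frame. By Lemma~\ref{lm:pump}, $\HH$ is not regular.

From now on some clause is unbalanced. We distinguish three cases:
\begin{enumerate}
\item[(A)] all clauses are edge clauses of type $(0,0)$ or $(1,0)$;
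\item[(B)] all clauses are edge clauses with $h=0$;
\item[(C)] neither (A) nor (B) holds.
\end{enumerate}

\subsection{Points on closed walks}

\begin{lemma}\label{lm:core}
In case (C) there are $N,d\ge1$ such that the following hold in every finite
$\HH$-frame, where $C$ is the set of points lying on closed walks of positive
length.
\begin{enumerate}
\item Every point of depth and height at least $N$ lies on a closed walk of
length $d$.
\item For each connected component $K$ of the subframe $C$ there are a divisor
$g$ of $d$ and a surjection $\varphi:K\to\Z/g\Z$ such that, for $u,v\in K$, we
have $uRv$ iff $\varphi(v)=\varphi(u)+1$.
\item If $\HH$ contains an equality clause, then $\varphi$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
The interior points satisfy some inclusion $I(h,j)$ with $h,j\ge1$. This is
immediate if there is an equality clause, or an edge clause with both arms
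non-empty. An edge clause of type $(a,0)$ with $a\ge2$ gives $I(a-1,a)$
by~\eqref{eq:subst}. In the remaining case there are edge clauses of types
$(1,0)$ and $(0,b)$ with $b\ge2$, and they give $I(1,b-1)$. Fix such $h,j$.

(1) Call an integer $\delta$ a \emph{jump} if there is $M\ge|\delta|$ such
that $u_0Ru_\delta$ for every walk $u_{-M},\dots,u_M$ of interior points in
every $\HH$-frame. The number $1$ is a jump. If the interior points always
satisfy $I(a,b)$, then a sum of $b$ jumps minus a sum of $a$ jumps is a jump.
An unbalanced clause thus gives a jump $\delta_0\ne1$.

Put $e=j-h-1$. By $I(h,j)$, if $\delta$ is a jump then so are $\delta+e$ and
$2+e-\delta$. It follows that some jump $\delta$ is at most $0$. If $e<0$,
take $1+e$. If $e=0$, take $\delta_0$ or $2-\delta_0$. If $e>0$, take
$2+e-(1+2e)$. This jump closes a walk of length $d=1-\delta$ through $u_0$.
Take $N=M+m$.

(2) Points of $C$ have infinite depth and height. Hence the restriction of $R$
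to $C$ satisfies $I(h,j)$, $\Id\subseteq R^d\cap R^{-d}$, and
$\Id\subseteq R^{-c}R^c$ for all $c$. On $C$ we therefore have
\[
R^{-1}\subseteq R^{-h}R^{h-1}R^{jd}\subseteq R^{h+jd-j},
\]
so $K$ is strongly connected. By~\eqref{eq:subst}, $I(a,b)$ holds for some $a$
and some $b>d$. Write $a=td+c$ with $0\le c<d$, and put $l=b-c\ge2$. Then
\[
R^l\subseteq R^{-td}R^{-c}R^cR^l=R^{-a}R^b\subseteq R .
\]

Let $g$ be the period of $K$, the greatest common divisor of the lengths of
its closed walks. Let $\varphi(u)$ be the length modulo $g$ of a walk to $u$
from a fixed point of $K$. Then $g$ divides $d$, and edges raise $\varphi$ by
one. So $g$ also divides $l-1$. If $\varphi(v)=\varphi(u)+1$, there are walks
from $u$ to $v$ of all large lengths congruent to $1$ modulo $g$. One of these
lengths is congruent to $1$ modulo $l-1$, and $R^l\subseteq R$ gives $uRv$.

(3) By symmetry, let the clause have type $(a,b)$ with $b\ge1$. Given
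$u\in K$, choose $x\in K$ with a walk of length $a$ to $u$. The walks of length
$b$ from $x$ in $K$ reach a whole fibre of $\varphi$. The clause makes every
member of this fibre equal to $u$.
\end{proof}

\subsection{Defining the closure}

Let $T$ be a tree, with forced relations $R$ and $\equiv$. We give its nodes
\emph{colours} from a finite set depending only on $\HH$. The colour of a node
records which tests it passes in $\cl(T)$, and in case (C) some further data.

It suffices to define $R$ and $\equiv$ in this coloured tree by MSO formulae
that do not depend on $T$. Indeed, the same formulae define relations $R'$ and
$\equiv'$ for any colouring. Call the colouring \emph{good} if these relations
have the closure properties in the definition of forced facts. This is an MSO
condition. For good colourings $R\subseteq R'$ and
${\equiv}\subseteq{\equiv'}$, and the intended colouring is good and gives
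equality. So a fact is forced iff it holds for all good colourings.

\paragraph{\em Case (A).}
Nothing is identified, and the only new edges are loops and reversals of edges
of $T$. Whether such an edge is forced can be read from the colours of its
ends.

\paragraph{\em Case (B).}
Nothing is identified, and $uRv$ implies that there is a walk
$u=u_0,\dots,u_n=v$ in $T$. Apart from tests, a derivation of $uRv$ uses only
the nodes of this walk. Encode the walk as a word whose letters are the pairs
of colours of consecutive nodes. A clause of type $(0,j)$ whose tests are
passed by the colours $c_0,\dots,c_j$ acts as a production
\[
(c_0,c_j)\longrightarrow(c_0,c_1)\cdots(c_{j-1},c_j).
\]
So, for given colours of $u$ and $v$, the words for which $uRv$ is forced form
a context-free language. The nodes $u_m,\dots,u_{n-m}$ are interior and all
have the same colour. Once the first and last $m$ letters are fixed, the word
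is thus determined by $n$. By Parikh's theorem~\cite{Par}, the lengths of the
words in a context-free language form an ultimately periodic set. Apply this
to the words of the form just described, for each of the finitely many choices
of the outer letters. The resulting conditions on $n$ are expressible in MSO.

\paragraph{\em Case (C).}
Apply Lemma~\ref{lm:core} to $\cl(T)$, and lift depth, height, $C$ and
$\varphi$ to the nodes of $T$. Define the \emph{layer} of $u$ to be
\[
\begin{cases}
\mathrm{depth}(u)&\text{if }\mathrm{depth}(u)<N,\\
N&\text{if }u\in C,\\
2N-\mathrm{height}(u)&\text{otherwise.}
\end{cases}
\]
In the last case the height is less than $N$. Identified nodes have the same
layer. A forced edge strictly raises the layer unless both of its ends lie in
$C$. Let the colour also record the layer, and for nodes of $C$ the values of
$g$ and $\varphi$.

We treat the $2N+1$ layers in turn. Let $S$ be a layer and $U$ the union of
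the earlier ones. Suppose that $R$ and $\equiv$ have been defined on $U$. We
must define $\equiv$ on $S$, and the forced edges that end in $S$.

The \emph{blocks} of $S$ are its components if $S=C$, and its $\equiv$-classes
otherwise. For $v,w\in S$ write $v\leadsto_0w$ if $v\equiv w$. For $n>0$ write
$v\leadsto_nw$ if there is a walk of length $n$ from $v$ to $w$ in $S$. By
Lemma~\ref{lm:core}, the relations $R$, $\equiv$ and $\leadsto_n$ on $S$ are
definable from the colours and the relation of lying in the same block. (If
there is no equality clause, $\equiv$ is the identity.) Moreover, $\leadsto_n$
depends only on whether $n=0$ and on $n$ modulo $d$.

Say that $(x,a)$ \emph{approaches} $v\in S$ along an arm, with
\emph{remainder} $n$, if:
\begin{itemize}
\item the arm has length $s+n$ for some $s\ge1$;
\item there is a walk of $s-1$ forced edges in $U$ from $x$ to $a$ whose nodes
pass the first $s$ tests of the arm;
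\item either $S=C$, or else $n=0$ and $v$ passes the last test of the arm.
\end{itemize}
This condition is definable. Let $y\rhd_nv$, for $y\in U$, $v\in S$ and
$n\ge0$, be the least family of relations with these properties:
\begin{enumerate}
\item[(i)] if $y\to v$ is an edge of $T$, then $y\rhd_0v$;
\item[(ii)] if $y\equiv a$ and $a\rhd_nv$, then $y\rhd_nv$;
\item[(iii)] if a walk in $U$ from $x$ to $y$ matches the $y$-arm of an edge
clause, tests included, and $(x,a)$ approaches $v$ along its $z$-arm with
remainder $n'$, and $a\rhd_nv$, then $y\rhd_{n+n'}v$.
\end{enumerate}
The node $v$ stays fixed in this recursion. If we record only whether $n=0$
and the residue of $n$ modulo $d$, it is a least fixed point of finitely many
unary predicates. It is therefore definable in MSO.

Let $\approx$ be the equivalence relation on $S$ generated by the edges of $T$
inside $S$ and by the following pairs $(v,w)$. For some clause, which must be
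an equality clause if $S\ne C$, there are $x,a,b$ such that $(x,a)$ approaches
$v$ along the $y$-arm, $(x,b)$ approaches $w$ along the $z$-arm, and
$a\rhd_nv$ and $b\rhd_{n'}w$ for some $n,n'$. This relation is definable too.
The next lemma completes the induction on layers, and with it the proof of
Theorem~\ref{thm:main}.

\begin{lemma}
The classes of $\approx$ are the blocks of $S$. For $y\in U$ and $w\in S$, we
have $yRw$ iff $y\rhd_nv\leadsto_nw$ for some $v$ and $n$.
\end{lemma}
\begin{proof}
We first show, by induction on the definition of $\rhd$, that
$y\rhd_nv\leadsto_nw$ implies $yRw$. Cases (i) and (ii) follow from
invariance. In (iii), split $v\leadsto_{n+n'}w$ as
$v\leadsto_nw'\leadsto_{n'}w$. Then $aRw'$ by induction, so the approaching
walk extends through $w'$ to a match of the $z$-arm ending at $w$. The
remaining tests are passed: nodes of $C$ pass all tests, and if $S\ne C$ then
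$w\equiv v$. The clause gives $yRw$.

In particular, if $a\rhd_nv$ then $a$ has a successor in the block of $v$. For
a generating pair $(v,w)$ of $\approx$ that comes from a clause, the two arms
can thus be completed inside the blocks of $v$ and $w$. The head of the clause
shows that these blocks coincide. So each $\approx$-class lies in a block.

For the converses we prove two statements together, by induction on the
generation of forced facts:
\begin{enumerate}
\item[(a)] if $u,u'\in S$, and $uRu'$ or $u\equiv u'$, then $u\approx u'$;
\item[(b)] if $y\in U$, $w\in S$ and $yRw$, then $y\rhd_nv\leadsto_nw$ for
some $n$ and some $v\approx w$.
\end{enumerate}
Edges of $T$, the laws of equivalence and invariance are handled by (i), (ii)
and the definition of $\approx$. It remains to consider a match of a clause,
with arms from $x$ to $y$ and $z$, where $z\in S$.

Suppose that $y\in S$. If $x\in S$, both arms lie in $S$, and (a) for their
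edges gives $y\approx x\approx z$. Otherwise the arms enter $S$ by edges
$aRv'$ and $bRw'$, and stay there. If $S\ne C$, these are their last edges and
the clause is an equality clause. By (b) there are $v\approx v'$ and
$w\approx w'$ with $a\rhd_nv\leadsto_nv'$ and $b\rhd_{n'}w\leadsto_{n'}w'$. If
$S\ne C$, then $v\equiv v'$ and $w\equiv w'$, so $v$ and $w$ pass the last
tests. In either case $(v,w)$ is a generating pair of $\approx$. Applying (a)
to the rest of the arms gives $y\approx v'\approx w'\approx z$.

Suppose that $y\in U$. Then the clause is an edge clause and its $y$-arm lies
in $U$. Its $z$-arm enters $S$ by an edge $aRw'$, followed by $n'$ further
edges. By (b), $a\rhd_nv\leadsto_nw'$ for some $v\approx w'$. As before,
$(x,a)$ approaches $v$, so (iii) gives $y\rhd_{n+n'}v\leadsto_{n+n'}z$.
Finally $v\approx z$ by (a).
\end{proof}

\section{Deep calculi for Scott--Lemmon axioms}
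\label{sec:sl}

The axiom $G(h,i,j,k)$ is equivalent to its \emph{dual} $G(j,k,h,i)$. Call it
\emph{trivial} if $h=k=0$ and $i=j$, or dually. Trivial axioms hold in every
frame. A non-trivial axiom fails in $V(h,j)$ at the pair of ends $y,z$. To see
this, suppose $yR^iw$ and $zR^kw$. The end of a non-empty arm has no
successor. So if $h,j\ge1$ then $y=w=z$, which is false. If $h=0$ then $k=0$
and $i=j$, and the case $j=0$ is dual.

\subsection{Finite sets of axioms}

\begin{theorem}\label{thm:sets}
Let $\SL$ be a finite set of Scott--Lemmon axioms, not all trivial.
\begin{enumerate}
\item The shallow calculus for $\SL$ is equivalent to a propagation calculus
iff the frames for $\SL$ are closed under subframes.
\item It is equivalent to a local propagation calculus iff the frames for
$\SL$ are closed under subframes and do not include $\Z$. The latter condition
says that $h+i\ne j+k$ for some $G(h,i,j,k)$ in $\SL$.
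\end{enumerate}
\end{theorem}
\begin{proof}
The frames of a Horn logic are closed under subframes, so closure is necessary
by Theorem~\ref{thm:horn}. Assume closure. Let $\HH$ consist of the clauses
that hold in all $\SL$-frames and have body $V(h,j)$ for some
$G(h,i,j,k)\in\SL$. This is a finite set of modal clauses. We claim that every
$\HH$-frame is an $\SL$-frame.

Fix an axiom of $\SL$ and its tree $V$. For each clause with body $V$ that is
not in $\HH$, choose a homomorphism from $V$ to an $\SL$-frame that violates
its head. Scott--Lemmon conditions are preserved by direct products, the empty
product being a reflexive point. So the subframe $V'$ on the image of $V$ in
the product of the chosen frames is an $\SL$-frame. All its edges and
identifications are given by clauses of $\HH$. Hence every homomorphism from
$V$ to an $\HH$-frame factors through $V'$, which contains the witness
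demanded by the axiom. This proves the claim.

Now (1) follows from Theorem~\ref{thm:horn}. Since $\SL$ fails in some frame,
$\HH$ has non-trivial members. Theorem~\ref{thm:main}, applied to them,
gives~(2).
\end{proof}

\subsection{Single axioms}

\begin{theorem}\label{thm:single}
For a non-trivial axiom $G(h,i,j,k)$, the four equivalences in
Figure~\ref{fig:table} hold.
\end{theorem}
\begin{proof}
If $i+k\le1$, we may assume $k=0$ by duality. The axiom then expresses a
clause of type $(h,j)$ with body $V(h,j)$: an edge clause if $i=1$, and an
equality clause if $i=0$. In the equality case we may also assume $h\le j$.

If $i+k\ge2$, start from $V(h,j)$ and repeatedly join each pair in $R^{-h}R^j$
by a new path of shape $R^iR^{-k}$. The union is a frame for the axiom. Every
new edge has a new endpoint, so $V(h,j)$ is a subframe, and the axiom fails in
it. The first and third rows now follow from Theorems~\ref{thm:horn}
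and~\ref{thm:sets}. The fourth is Proposition~\ref{prop:plain} below. The
second follows from the first, the third, and Propositions~\ref{prop:three}
and~\ref{prop:stairs}.
\end{proof}

\begin{remark}\label{rem:words}
Let $h\ge1$ and $j\ge2$. The language $L_\FD$ of~\cite{GPT} for
$\FD^h\FB A\to\FB^jA$ is generated from $\FD$ by the replacements
$\FD\mapsto\PD^h\FD^j$ and $\PD\mapsto\PD^j\FD^h$. Each replacement increases
the number of white letters, so the ratio of black to white letters is
bounded. The language contains $\PD^{th}\FD^{t(j-1)+1}$ for all $t$. By pumping
the black prefix we see that it is not regular. Nevertheless, there is a local
calculus for sequents unless $j=h+1$.
\end{remark}

\begin{remark}\label{rem:cd}
The axiom $\FD A\to\FB A$ is balanced, so there is no local calculus for its
sequents. This contradicts the equivalence of $\mathbf{SSU}$ and
$\mathbf{DKtU}$ stated in~\cite[Section~5.4]{GPT}. A direct counterexample is
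$\circ\{\circ\{p\}\},\circ\{\circ\{\neg p\}\}$, which is valid. The extra
rules of $\mathbf{DKtU}$ move a formula between nodes with a common
predecessor, and none of its rules applies to this sequent.
Proposition~\ref{prop:three} confirms that $\mathbf{DKtU}$ is complete for
formulae.
\end{remark}

\subsection{Rules without marks}

In the rest of this section, a clause of type $(h,j)$ has the body $V(h,j)$.

\begin{proposition}\label{prop:plain}
A non-trivial Scott--Lemmon axiom has a plain local calculus for its sequents
iff, up to duality, it is $\FB A\to\FB^jA$, $\FD\FB A\to A$ or $A\to\FB A$.
\end{proposition}
\begin{proof}
For the listed axioms we give sound rules that simulate $\DKt\HH$. For
$\FB A\to\FB^jA$ with $j\ge2$, the forced edges are given by the walks of
length $1+t(j-1)$, $t\ge0$. Let $\FD X$ move $j-1$ edges forward and $\PD X$
move $j-1$ edges backward. For $j=0$ only loops are added; let either diamond
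formula add $X$ at its own node. For $\FD\FB A\to A$ only reversed edges are
added; take the diamond rules for those. For $A\to\FB A$ all nodes of a tree
are identified; let $X$ move across an edge in either direction.

Now let $\D$ be a plain local calculus for the sequents of another axiom, with
patterns of at most $b$ nodes. By the third row of Figure~\ref{fig:table}, the
axiom expresses an unbalanced clause. Each transfer is one rule application,
so it is already a transfer in the ball of radius $b$ around its source. In
each case we use Lemma~\ref{lm:transfer} to find a valid underivable sequent.

\emph{An edge clause with $h,j\ge1$.} Nothing is identified, and a node
without predecessors acquires no new edges. So neither a literal nor $\PD p$
can move to another node. By~\eqref{eq:subst}, $yRz$ is forced for the ends
$y,z$ of $T=V(th,t(j-1)+1)$. Thus $T\at z{\PD p}\at y{\neg p}$ is valid. If
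$th>b$, then $p$ cannot be added at $y$.

\emph{An edge clause of type $(l,0)$ or an equality clause of type $(0,l)$,
with $l\ge2$.} Let $T$ be a long path alternating between levels $0$ and $1$,
with a walk of length $l$ attached at one end. In $\cl(T)$ every walk of
length $l$ lies on a closed walk. So $C$ is non-empty. An edge meeting $C$
extends to a walk of length $l$, so all points lie in $C$. Now
Lemma~\ref{lm:core} applies to the whole of $\cl(T)$, and up to a shift
$\varphi$ is the level modulo $g$.

In the equality case, take distinct $u,v$ of level $0$, far from the attached
walk. Then $T\at up\at v{\neg p}$ is valid. The balls around $u$ and $v$ are
their own closures, so neither literal moves.

In the edge case, take $u$ of level $0$ far from the attached walk, and a
non-adjacent $v$ of level $1$. Then $T\at u{\FD p}\at v{\neg p}$ is valid. The
ball $T'$ around $u$ is its own closure, and so is $T'+(u'\to w)$ for $u'$ of
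level $0$. For $u'$ of level $1$, the edge $uRw$ is not forced in
$T'+(u'\to w)$, because the cycle $\Z/(l+1)\Z$ satisfies the clause. Hence
$\FD p$ stays at $u$, literals do not move, and $p$ reaches only neighbours
of~$u$.

\emph{An equality clause with $1\le h<j$.} Join nodes $y_0,\dots,y_t$ by
copies of $V(h,h)$ with ends $y_{s-1},y_s$, and attach a walk of length $j-h$
starting at $y_0$. If $y_{s-1}$ starts a walk of length $j-h$ in the closure,
then $y_{s-1}$ and $y_s$ are both identified with its end. By induction, all
the $y_s$ are identified. For large $t$, the balls around $y_{t-1}$ and $y_t$
have no walk of length $j$ and are their own closures. So $p$ at $y_{t-1}$ and
$\neg p$ at $y_t$ never meet.
\end{proof}

\subsection{Completeness for formulae}

In a derivation of a formula, every node other than the root is created from a
box formula. Moving box formulae can then do the work of moving subtrees. This
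helps for exactly three of the balanced axioms.

\begin{proposition}\label{prop:three}
Each of $\FD A\to\FB A$, $\FD\FD A\to\FB\FB A$ and $\FD\FB A\to\FB\FB A$ has a
local calculus for its formulae.
\end{proposition}
\begin{proof}
Let $V$ be $V(2,2)$ for the second axiom and $V(1,1)$ for the other two. For
the first two, let $X$ move from one end of $V$ to the other. For the third,
let $\FD X$, $\FB X$ and $\mk q{\PD X}$ move in this way, where $q$ is a single
state. In addition, let $\PD X$ add $\mk q{\PD X}$ at any predecessor, and let
$\mk q{\PD X}$ add $X$ at its own node. These rules are sound. For the third
axiom, note that points with a common predecessor have the same successors,
and read $\mk q{\PD A}$ as saying that $\PD A$ is false at some successor.

Take a search tree for an underivable formula. Let $\sim$ be the equivalence
relation generated by the pairs of ends of matches of $V$. Let $v^*$ be the
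earliest created node in the class of $v$. A match uses no level above that of
its ends. So the class of a $\bullet$-child $v$ lies in the subtree created
from $v$, and $v^*=v$. If $V=V(2,2)$, the same holds for a $\circ$-child of a
node without predecessors.

For the first two axioms, equivalent nodes have the same formulae. Form a
graph on the nodes $w$ with $w^*=w$. For each such $w$ put in an edge
$w\to v^*$ for every $\circ$-child $v$, and an edge $v\to w$ for every
$\bullet$-child $v$. This graph contains the root and is saturated for $\DKt$,
so it carries a countermodel. Each successor of a node $x$ in it has the form
$z^*$ for a successor $z$ of $x$ in the tree. For the first axiom, all these
$z$ are equivalent, so the axiom holds.

For the second axiom, a node that has a predecessor in the tree has at most
one successor in the graph. If $x$ is such a node, so is its successor, and
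$x$ has at most one two-step successor. If $x$ has no predecessor in the tree,
its successors in the graph are successors in the tree. Its two-step
successors are then of the form $z^*$ with $z$ two steps from $x$ in the tree,
and all these $z$ are equivalent. Again the axiom holds.

For the third axiom, keep all nodes, and put $yRz$ iff $y^*\to z$ is an edge
of the tree. Nodes with a common $R$-predecessor are equivalent and so have
the same $R$-successors. Hence the axiom holds. The nodes $y$ and $y^*$ have
the same $\FD$- and $\FB$-formulae. If $\PD A$ is at $z$ and $y^*\to z$, the
marked rules put $A$ at $y$. A $\PB$-formula keeps its witness $v$, since
$v^*=v$. So this graph is saturated for $\DKt$ and carries a countermodel.
\end{proof}

\begin{proposition}\label{prop:stairs}
Let $l\ge2$, and let $L$ be given by the edge clause of type $(l,l+1)$ or by
the equality clause of type $(l+1,l+1)$. There is no local calculus for the
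formulae of $L$.
\end{proposition}
\begin{proof}
Let $\D$ be local and sound for $L$. For each pair $F,F'$, the transfers of
$\D$ are definable in MSO, as in the proof of Theorem~\ref{thm:regular}. They
change the level by a fixed amount, because $\Z$ is a frame of $L$. By
Lemma~\ref{lm:pump} there is $M$ such that the path of any transfer meets at
most $M$ levels. Take $n>M$, let $r$ be an atom other than $p$, and put
\[
A_n=\FB r\lor\FD\neg p,\qquad
A_t=\FB r\lor\PB^{l-1}\FB^lA_{t+1}\quad(0\le t<n),\qquad
A=p\lor\PB^{n+1}A_0 .
\]

\emph{The formula $A$ is in $L$.} Suppose it is false at $u_{n+1}$. There is a
walk $u_0,\dots,u_{n+1}$ with $A_0$ false at $s_0=u_0$. Suppose that $t<n$,
that $A_t$ is false at $s_t$, and that $s_tRu_{t+1}$. There are $x$ and
$s_{t+1}$ with $xR^{l-1}s_t$, $xR^ls_{t+1}$ and $A_{t+1}$ false at $s_{t+1}$.
Then $xR^{l+1}u_{t+2}$, and $s_{t+1}$ has a successor. Either clause gives
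$s_{t+1}Ru_{t+2}$. In the end $s_nRu_{n+1}$, although $\FD\neg p$ is false at
$s_n$ and $p$ is false at $u_{n+1}$. This is impossible.

\emph{Restrictions on transfers.} Measure depth in the tree, not in its
closure. If $u\equiv v$ is forced with $u\ne v$, or if $uRv$ is forced and is
not an edge of the tree, then $v$ has depth greater than $l$. This follows by
induction on forced facts. In the step for a clause, $v$ ends a walk of $l+1$
forced edges. Either all of them are edges of the tree, or the last one that
is not ends at depth greater than $l$.

We combine this with Lemma~\ref{lm:transfer}, ignoring transfers that leave a
formula where it is.
\begin{enumerate}
\item[(a)] A $\FB$-formula is the source of a transfer only at depth at least
$l$.
\item[(b)] A $\PB$-formula, or a formula without a main modality, is
transferred only as a whole, and only between nodes of depth greater than $l$.
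\end{enumerate}
For $\PB$-formulae, note that the new predecessor $w$ of $u$ acquires no
predecessor and is identified with no other node. So $wRv$ is forced only if
$u\equiv v$ is. Then $u$ and $v$ have depth greater than $l$ in the extended
tree. Thus $u$ already had a predecessor, and adding $w$ changed no depth.

\emph{The formula $A$ is not derivable.} Call a formula \emph{inner} if it is
a subformula of $A_0$ other than $r$, $\FB r$, $\neg p$ and $\FD\neg p$. Call
a node \emph{inner} if a box rule created it with an inner formula. We claim
that, along a derivation from $A$, no inner formula is the source of a
transfer, and no inner node receives a $\PB$-formula or a disjunction by a
transfer. As long as this holds, the predecessors of inner nodes are only
those prescribed by $A_0$. A node created with $\PB^c\FB^lA_t$ then has depth
at most $c$, and a node created with $\FB^cA_t$ has depth at most $l-c$, for
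$0\le c\le l$. So inner nodes have depth at most $l$, and those with an inner
$\FB$-formula have depth less than $l$. By (a) and (b) the claim persists.

Give the root level $n+1$. Transfers of whole formulae preserve levels, so
every occurrence of $A_t$ has level $t$. The path from the root to an inner
node passes through a node created with $A_0$, at level $0$. Let $O$ be the
set of nodes joined to the root by a path of positive levels. Then $O$
contains no inner node.

The formulae $A$, $p$ and $\neg p$ occur only at level $n+1$, and $\FD\neg p$
only at level $n$. Since $n>M$, their transfers neither enter nor leave $O$.
Apart from transfers, $p$ arises only from $A$, and $\FD\neg p$ only at inner
nodes. So $p$ occurs only in $O$, and $\neg p$ only outside it. As $\neg r$
does not occur, no axiom is ever reached.
\end{proof}

For $l=2$ the edge clause is the path axiom $\PD\PD\FD\FD\FD X\to\FD X$. Thus
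the global rules of~\cite{GPT} cannot always be replaced by local ones, even
if marks are allowed and only formulae are to be derived.

\section{Decision procedures}
\label{sec:search}

\begin{theorem}\label{thm:fmp}
For every finite set $\HH$ of modal clauses, $\Kt+\HH$ has the finite model
property and is decidable. If some clause is unbalanced, the logic is in
\textsc{ExpTime}, and every non-theorem $A$ has a countermodel with
$2^{O(|A|)}$ points.
\end{theorem}
\begin{proof}
Suppose that some clause is unbalanced. Take the calculus given by
Theorems~\ref{thm:main} and~\ref{thm:regular}, whose patterns have at most one
edge. We use elimination of types, after Pratt~\cite{Pra}. There are $O(|A|)$
items over the subformulae of $A$. Take all sets of them that meet the
saturation conditions concerning a single node. Join two sets by an edge if
the pair is closed under the one-edge rules. Repeatedly delete any set in
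which a box formula has no witness.

This takes exponential time and leaves a saturated graph $G$. The labels of a
search tree for $A$ are never deleted. So, by Lemma~\ref{lm:sat}, $A$ is
underivable iff it occurs in $G$. In that case $\cl(G)$ carries a
countermodel, by the proofs of Theorems~\ref{thm:regular} and~\ref{thm:horn}.

Suppose that all clauses are balanced, and let $A$ be a non-theorem of modal
degree $n$. Take a search tree for $A$ in $\DKt\HH$, with the root at level
$0$. Forced edges raise the level by one, and forced equalities preserve it.
Hence a formula of degree $e$ at level $\lambda$ satisfies
$|\lambda|+e\le n$. The resulting countermodel therefore has no walk of length
$2n+1$. It vacuously satisfies the unbalanced edge clause of type $(2n+1,0)$.
Adding that clause to $\HH$, we get a finite countermodel from the first part.
Finally, the theorems are enumerable by the shallow calculus, so the logic is
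decidable.
\end{proof}

\section{Conclusion and related work}
\label{sec:related}

For a finite set of Scott--Lemmon axioms there are just two obstacles to a
local deep calculus equivalent to the shallow one. Either the axioms demand
worlds that a subframe may lack, or they preserve levels and so require a rule
to compare unbounded distances. When neither occurs, propagation across single
edges suffices.

\paragraph{\em Related work.}
The calculi $\SKt$ and $\DKt$, the global rules and the questions studied here
come from~\cite{GPT}, which builds on~\cite{Kas,Kra}. Unmarked local rules for
reflexivity, symmetry and transitivity are familiar~\cite{Bru,GPT}. Global
propagation rules for Horn conditions have since been developed in labelled,
abstract and quantified settings~\cite{CLRT,LO,LOr}. The implication from (1)
to (2) in Theorem~\ref{thm:horn} is a routine extension of that method.
Closures of trees under Horn clauses are also used in~\cite{KKTWZ}.

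Marking formulae with states is taken from work on regular grammar
logics~\cite{DN,GN,TIG}. The construction in Theorem~\ref{thm:regular} carries
it from words to trees, by the same idea as the translation of MSO into
monadic Datalog~\cite{GK}. Hemaspaandra and Schnoor~\cite{HS}, and
Michaliszyn, Otop and Kiero\'nski~\cite{MOK}, classify Horn conditions by
their effect on trees directed away from a root. The latter prove that the
basic modal language is decidable over every class defined by a universal Horn
sentence. Our division into cases follows the spirit of their analysis. Past
modalities make it necessary to treat trees of arbitrary orientation, where
regions of small depth can have unbounded diameter. The argument by layers
deals with these regions.

\paragraph{\em Future work.}
Our equivalences are proved semantically, and the passage through MSO gives no
useful bound on the number of states. Direct proof transformations and small
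rule sets would be valuable. The negative results concern rules of the form in
Definition~\ref{def:rule}, which have one principal formula and create no
nodes. For arbitrary path axioms, Theorem~\ref{thm:regular} gives an exact
criterion, but we do not show that it is decidable. Nor do we decide the
subframe condition of Theorem~\ref{thm:sets} for sets that mix axioms with
$i+k\le1$ and $i+k\ge2$. We also leave open which axioms have a plain local
calculus for formulae.

\end{document}
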